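# A short proof of the Curien–Le Gall theorem on harmonic measure in critical Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien and Le Gall proved that harmonic measure on generation $n$ of a critical finite-variance Galton–Watson tree is carried by about $n^\beta$ vertices, for a universal constant $\beta\in(0,1)$. We give a short, self-contained proof. It bounds the moments of harmonic measure by induction on $n$, using a test function of the effective resistance. It also gives a polynomial error bound and the explicit formula for $\beta$.

## 1. Introduction

Let $\theta$ be an offspring distribution with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $\mathsf T^{(n)}$ be a Galton–Watson tree with offspring distribution $\theta$, conditioned to reach generation $n$. The *harmonic measure* $\mu_n$ is the law, given the tree, of the first vertex of generation $n$ visited by simple random walk from the root.

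Write $r\parallel s=rs/(r+s)$ for the parallel combination of two resistances, with $0\parallel0=0$. By Lemma 2 below, there is a unique law $\gamma$ on $[0,1]$ such that
$$\rho\overset{d}{=}1-V+V(\rho\parallel\rho'),\tag{1}$$
where $\rho,\rho'$ have law $\gamma$, $V$ is uniform on $[0,1]$, and the three are independent. Put $\mathcal C=1/\rho$ and $\mathcal C'=1/\rho'$.

**Theorem 1.** *The constant*
$$\beta=\frac12\left(\frac{\mathbb E[\mathcal C]^2}{\mathbb E\big[\mathcal C\mathcal C'/(\mathcal C+\mathcal C'-1)\big]}-1\right)\tag{2}$$
*lies in $(0,1)$. There is a universal $c>0$ such that, for every $\theta$ as above, every $\delta\in(0,1]$ and all $n\ge n_0(\theta,\delta)$,*
$$\mathbb E\,\mu_n\big\{x:\ \mu_n(x)\notin[n^{-\beta-\delta},n^{-\beta+\delta}]\big\}\le n^{-c\delta^2}.\tag{3}$$

In particular, for every $\delta>0$,
$$\mu_n\{x:\ n^{-\beta-\delta}\le\mu_n(x)\le n^{-\beta+\delta}\}\longrightarrow1\quad\text{in probability}.$$
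This set has at most $n^{\beta+\delta}$ elements. Conversely, every set of at most $n^{\beta-\delta}$ vertices has mass at most $n^{-\delta/2}+\mu_n\{x:\mu_n(x)>n^{-\beta+\delta/2}\}$, which tends to $0$ in probability. These statements are the main theorem of Curien and Le Gall [2, Theorem 1]. Formula (2) is from their Proposition 4; numerically $\beta\approx0.78$.

### Previous proofs

The proof in [2] has two stages.

1. It finds the dimension of harmonic measure for Brownian motion on the scaling limit of the reduced tree. This uses a spine decomposition, a Ray–Knight theorem, stochastic calculus, and ergodic theory on a space of trees in the manner of Lyons, Pemantle and Peres [4].
2. It transfers the result to discrete trees, using convergence of reduced trees and of their harmonic measures, moment estimates, and a decomposition into scales.

A shorter route through the first stage is outlined in [2, §5.1]. Lin [3] carried it out and extended the theorem to offspring laws in stable domains of attraction. His is the simplest complete proof that I know of. It still uses ergodic theory on trees, and its second stage is adapted from [2]. Rousselin [7] generalized the construction of the invariant measure for infinite trees, which concerns the first stage only.

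### What is new

The proof below replaces both stages by a single induction. Let $W_n(t)=\sum_x\mu_n(x)^{1+t}$, the sum being over generation $n$. We show that, for a universal $K$,
$$\mathbb E\,W_n(t)\le n^{-\beta t+Kt^2+o(1)}\qquad\text{for each }|t|\le1/K.\tag{4}$$
Markov's inequality then gives (3).

To prove (4), we weight $W_n(t)$ by a function of the normalized resistance of the tree. The weighted expectations satisfy an exact linear recursion, so it suffices to find one approximate eigenfunction on $[0,1]$. The law $\theta$ enters only through an error $o(1/n)$ per generation, and these errors multiply to $n^{o(1)}$.

The argument uses no continuum tree, Brownian motion or measure-preserving system. The only mixing input is a Doeblin bound for an explicit operator on $[0,1]$. We use the branching property and basic facts about finite electrical networks, and no result of [2, 3, 4, 7].

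To my knowledge the polynomial rate in (3) is new. We also get $\beta<1$ from (2) by one application of Cauchy–Schwarz, in place of the entropy comparison in [2]. We do not treat Lin's infinite-variance extension.

### Credit for ideas

Equation (1), its study by contraction, the tail iteration in Lemma 2, and a form of identity (10) are in [2, Proposition 6]. The convergence in Lemma 2 is proved by Rösler's contraction method [6]. The function $h$ in Lemma 3 is, up to normalization, the density found in [2, Corollary 11]. Our verification by symmetry is related to the computations in [2, §5.1], [3] and [7]. Bounding moments of harmonic measure by positive supersolutions is a known technique in other settings; see for example [1].

## 2. The one-step recursion

Delete from $\mathsf T^{(n)}$ every vertex that is not on a path from the root to generation $n$. This gives the *reduced tree* and does not change $\mu_n$. Attach one extra edge below the root and give every edge resistance $1$. Let $R_n$ be the effective resistance from the foot of the extra edge to generation $n$, and put
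$$\rho_n=\frac{R_n}{n+1}\in(0,1].$$

For $n\ge1$, let $N_n\ge1$ be the number of children of the root in the reduced tree. Given $N_n$, their subtrees are independent copies of the reduced tree of height $n-1$. Denote their normalized resistances by $\rho^{(i)}$ and their harmonic measures by $\mu^{(i)}$.

When a unit current flows from the root to generation $n$, held at potential zero, the current arriving at $x$ is $\mu_n(x)$ [5, Chapter 2]. Current divides among parallel branches in proportion to their conductances. Together with the series law, this gives
$$\rho_n=\frac{1+n\Pi}{n+1},\qquad \mu_n=\sum_{i=1}^{N_n}\frac{\Pi}{\rho^{(i)}}\,\mu^{(i)},\qquad\text{where }\ \frac1\Pi=\sum_{i=1}^{N_n}\frac1{\rho^{(i)}}.\tag{5}$$

All we need to know about $\theta$ is that
$$\mathbb P(N_n=1)=1-\tfrac1n+o(\tfrac1n),\qquad \mathbb P(N_n=2)=\tfrac1n+o(\tfrac1n),\qquad \mathbb E[N_n;N_n\ge3]=o(\tfrac1n).\tag{6}$$

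To see this, let $G$ be the generating function of $\theta$, and let $q_n\to0$ be the probability that the unconditioned tree reaches generation $n$. Then
$$q_n=1-G(1-q_{n-1})=q_{n-1}-(\sigma^2/2+o(1))\,q_{n-1}^2.$$
Hence $1/q_n-1/q_{n-1}\to\sigma^2/2$, which gives Kolmogorov's estimate $q_n\sim2/(\sigma^2n)$. Therefore
$$\mathbb E N_n=\frac{q_{n-1}}{q_n}=1+\frac{1+o(1)}n,\qquad \mathbb P(N_n=2)=\frac{q_{n-1}^2\,G''(1-q_{n-1})}{2q_n}=\frac{1+o(1)}n.$$
Subtracting gives $\mathbb E[N_n-1;N_n\ge3]=o(1/n)$, and (6) follows.

**Lemma 2.** *Equation (1) has a unique solution $\gamma$ on $[0,1]$. It satisfies $\mathbb E\rho^{-2}<\infty$, and $\rho_n\to\rho$ in distribution.*

*Proof.* Let $d$ be the $L^2$ Wasserstein distance between laws on $[0,1]$. It is complete and metrizes weak convergence. Both partial derivatives of $r\parallel s$ are nonnegative and their sum is at most $1$, so
$$\big((r\parallel s)-(r'\parallel s')\big)^2\le(r-r')^2+(s-s')^2.\tag{7}$$
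The map on laws defined by the right side of (1) therefore multiplies $d^2$ by at most $2\,\mathbb EV^2=2/3$. So it has a unique fixed point.

The right side of (1) is at least $1-V$, and also at least $\frac12\min(\rho,\rho')$. Thus $\mathbb P(\rho\le\varepsilon)\le2\varepsilon\,\mathbb P(\rho\le2\varepsilon)$. Three applications give $\mathbb P(\rho\le\varepsilon)\le64\varepsilon^3$, so $\mathbb E\rho^{-2}<\infty$.

For the convergence, let $n-M_n$ be the generation of the first branching vertex of the reduced tree, with $M_n=0$ if there is none. By (6),
$$\mathbb P(M_n\le vn)=\prod_{vn<k\le n}\mathbb P(N_k=1)\longrightarrow v\qquad(0<v<1).$$
So $V_n=M_n/(n+1)$ converges in law to $V$. In particular $M_n\to\infty$ in probability. By (6) again, the first branching is binary with probability tending to $1$.

Let $d_n$ be the distance between $\gamma$ and the law of $\rho_n$, with the convention $\rho_{-1}=1$. Given $M_n=m$, let $(Y,X)$ and $(Y',X')$ be independent optimal couplings of $\rho_{m-1}$ with $\rho$. By the series and parallel laws, the law of $\rho_n$ is within $o(1)$ of that of
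$$1-V_n+V_n(Y\parallel Y')$$
in total variation, and hence in $d$. Since $(X,X')$ is independent of $M_n$, the law of $1-V_n+V_n(X\parallel X')$ tends to $\gamma$. Now (7) gives
$$d_n\le\big(2\,\mathbb E[V_n^2\,d_{M_n-1}^2]\big)^{1/2}+o(1).$$
Thus $\limsup d_n\le\sqrt{2/3}\,\limsup d_n$. As $d_n\le1$, it follows that $d_n\to0$. ∎

## 3. The test function

Nothing in this section depends on $\theta$. We write $\gamma(f)=\mathbb Ef(\rho)$. For $r\in[0,1]$ put
$$p=\frac{\rho}{r+\rho}.$$
This is the share of the current taken by a resistance $r$ in parallel with $\rho$. Note that $\rho/2\le p\le1$ and $pr=r\parallel\rho\le1/2$.

For $|t|\le1/2$, define positive operators on $C[0,1]$ by
$$Af(r)=\int_0^1f(1-v+vr)\,dv,\qquad J_tg(r)=2\,\mathbb E\big[p^{1+t}g(pr)\big],\qquad J=J_0.$$
Thus $Af(r)$ is the average of $f$ over $[r,1]$. A change of variable shows that $g=Af$ satisfies
$$v\,g(1-v+vr)=\int_0^vf(1-w+wr)\,dw\qquad(0\le v\le1).\tag{8}$$

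The shares of two parallel resistances sum to $1$. So by symmetry $\gamma(Jg)=\mathbb E\,g(\rho\parallel\rho')$, and (1) becomes
$$\gamma(JAf)=\gamma(f).\tag{9}$$
This holds for all measurable $f\ge0$, and hence for all $\gamma$-integrable $f$.

For $g\in C^1(0,1]$ put
$$Lg=\big((1-r)g\big)'+Jg.$$
The function $f=-((1-r)g)'$ satisfies $Af=g$, so $Lg=JAf-f$. By (9) and $\mathbb E\rho^{-2}<\infty$,
$$\gamma(Lg)=0\qquad\text{whenever }g'(r)=O(r^{-2}).\tag{10}$$

**Lemma 3.** *The function $h(r)=\mathbb E\big[1/(r+\rho-r\rho)\big]$ belongs to $C^1[0,1]$ and satisfies $h\ge1$ and $Lh=0$.*

*Proof.* For $s\in(0,1]$, let $k_s(r)=1/D$, where $D=r+s-rs\in[s,1]$. Then $1\le k_s\le s^{-1}$ and $|k_s'|\le s^{-2}$. So $h=\mathbb E\,k_\rho$ is $C^1$, and we may differentiate under the expectation. Using $1/p=1+r/\rho$, we compute
$$Lk_s(r)=-\frac1{D^2}+2\,\mathbb E\left[\frac1{D+rs/\rho}\right].$$
This is symmetric in $r$ and $s$. Hence, for $r>0$,
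$$Lh(r)=\int Lk_s(r)\,\gamma(ds)=\gamma(Lk_r)=0$$
by (10). The case $r=0$ follows by continuity. ∎

Now define the continuous function
$$b(r)=2\,\mathbb E\big[p\log(1/p)\,h(pr)\big],$$
which is $-\partial_tJ_th(r)$ at $t=0$.

**Lemma 4.** *The constant in (2) satisfies $\beta=\gamma(b)/\gamma(h)$ and $0<\beta<1$.*

*Proof.* Put $m=\mathbb E\,\mathcal C$ and $Z=\mathcal C+\mathcal C'-1$, so that $\gamma(h)=\mathbb E[\mathcal C\mathcal C'/Z]$. From $Lh=0$ and $\log(pr)=\log p+\log r$ we get
$$L(h\log r)=(1/r-1)h-b.$$
By (10) and symmetry,
$$\gamma(b)=\mathbb E\left[(\mathcal C-1)\frac{\mathcal C\mathcal C'}Z\right]=\frac12\,\mathbb E\left[(Z-1)\frac{\mathcal C\mathcal C'}Z\right]=\frac{m^2-\gamma(h)}2.$$
So $\beta=\gamma(b)/\gamma(h)$. This is positive because $b>0$ on $(0,1]$.

Next, $L(1/r)=-1/r^2+2/r$, so (10) gives $\mathbb E\,\mathcal C^2=2m$. Hence $\mathbb E[\mathcal C\mathcal C'Z]=3m^2$. By (1), $Z$ is not constant, so the Cauchy–Schwarz inequality is strict:
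$$m^4=\mathbb E[\mathcal C\mathcal C']^2<\mathbb E[\mathcal C\mathcal C'/Z]\;\mathbb E[\mathcal C\mathcal C'Z]=3m^2\gamma(h).$$
Thus $m^2/\gamma(h)<3$, that is, $\beta<1$. ∎

The test function is a first-order correction of $h$.

**Lemma 5.** *There is a constant $K\ge2$ such that, for each $|t|\le1/K$, some strictly positive $f\in C[0,1]$ and $g=Af$ satisfy*
$$J_tg-f\le\lambda g,\qquad\text{where }\lambda=-\beta t+Kt^2.\tag{11}$$

*Proof.* Let $Q=JA$ and $f_0=Jh$. The function $f_0$ is continuous and strictly positive. Lemma 3 says that $f_0=-((1-r)h)'$, so $Af_0=h$ and $Qf_0=f_0$.

We first find $f_1\in C[0,1]$ with
$$f_1-Qf_1=\beta h-b.\tag{12}$$
Since $pr\le1/2$ and $2p\ge\rho$, every continuous $\varphi\ge0$ satisfies
$$Q\varphi(r)=2\,\mathbb E\big[p\,A\varphi(pr)\big]\ge\mathbb E[\rho]\int_{1/2}^1\varphi.$$
So the operator $P\varphi=Q(f_0\varphi)/f_0$ satisfies $P1=1$ and Doeblin's condition: $P\varphi\ge\kappa\,\nu(\varphi)$ for $\varphi\ge0$, where $\kappa\in(0,1)$ and $\nu$ is the uniform law on $[1/2,1]$. Applying this to $\varphi-\min\varphi$ and to $\max\varphi-\varphi$ shows that $P$ multiplies the oscillation $\max\varphi-\min\varphi$ by at most $1-\kappa$.

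Take $\varphi=(\beta h-b)/f_0$. By (9) and Lemma 4,
$$\gamma(f_0P^j\varphi)=\gamma(\beta h-b)=0\qquad\text{for all }j\ge0.$$
So $\|P^j\varphi\|_\infty$ is at most the oscillation of $P^j\varphi$, which decays geometrically. The series $f_1=f_0\sum_{j\ge0}P^j\varphi$ therefore converges uniformly and solves (12).

Now put $f=f_0+tf_1$, so that $g=h+tAf_1$. For small $|t|$, both functions are at least $\frac12\min f_0$. Since $p^{1/2}\log^2p$ is bounded on $(0,1]$, we have $p^{1+t}=p+tp\log p+O(t^2)$ uniformly in $p$. Hence, uniformly on $[0,1]$,
$$J_tg-f=t\,(Qf_1-b-f_1)+O(t^2)=-\beta t\,h+O(t^2)=\big(-\beta t+O(t^2)\big)g.$$
This gives (11) when $K$ is large enough. ∎

## 4. Proof of Theorem 1

Fix $|t|\le1/K$, take $f,g,\lambda$ from Lemma 5, and write $W_n=W_n(t)$. By (5),
$$W_n=\sum_{i=1}^{N_n}\big(\Pi/\rho^{(i)}\big)^{1+t}\,W^{(i)},$$
where $W^{(i)}$ is the corresponding sum for $\mu^{(i)}$. Multiply by $g(\rho_n)$ and take expectations. Given $N_n$, all the terms have the same expectation. The pair $(\rho^{(1)},W^{(1)})$ is distributed as $(\rho_{n-1},W_{n-1})$, and it is independent of $N_n$ and of the other subtrees. Conditioning on this pair gives the exact identity
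$$\mathbb E\big[g(\rho_n)W_n\big]=\mathbb E\big[(S_ng)(\rho_{n-1})\,W_{n-1}\big],\tag{13}$$
where
$$S_ng(r)=\mathbb E\left[N_n\,p_n^{1+t}\,g\Big(\frac{1+np_nr}{n+1}\Big)\right],\qquad p_n=\Big(1+\sum_{i=2}^{N_n}\frac r{\rho^{(i)}}\Big)^{-1}.$$

We split $S_ng(r)$ according to the value of $N_n$ and use (6). All error terms are uniform in $r\in[0,1]$.

*The case $N_n=1$.* Here $p_n=1$, and the event has probability $\frac n{n+1}+o(\frac1n)$. By (8) with $v=\frac n{n+1}$ and the uniform continuity of $f$, the contribution is
$$\int_0^{n/(n+1)}f(1-w+wr)\,dw+o(1/n)=g(r)-\frac{f(r)}n+o(1/n).$$

*The case $N_n=2$.* Here $p_n$ is distributed as $\rho_{n-1}/(r+\rho_{n-1})$. By Lemma 2 we may couple the variables so that $\rho_{n-1}\to\rho$ almost surely. Then $\sup_r|p_n-p|\le|\rho_{n-1}-\rho|/\rho\to0$. By the uniform continuity of $g$ and bounded convergence, the contribution is
$$\frac{J_tg(r)}n+o(1/n).$$

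*The case $N_n\ge3$.* Since $p_n\le1$, the contribution is at most $\|g\|_\infty\,\mathbb E[N_n;N_n\ge3]=o(1/n)$.

Adding the three contributions and using (11) and $\min g>0$, we obtain
$$S_ng=g+\frac{J_tg-f}n+o(1/n)\le\Big(1+\frac{\lambda+o(1)}n\Big)g.$$
Iterating (13) from $W_0=1$ gives $\mathbb E[g(\rho_n)W_n]\le n^{\lambda+o(1)}$. As $\min g>0$, this proves (4).

Finally, let $\delta\in(0,1]$ and $t=\delta/(2K)$. Then
$$\mu_n\{x:\mu_n(x)>n^{-\beta+\delta}\}\le n^{t(\beta-\delta)}\,W_n(t),$$
$$\mu_n\{x:\mu_n(x)<n^{-\beta-\delta}\}\le n^{-t(\beta+\delta)}\,W_n(-t).$$
By (4), each right side has expectation at most $n^{-t\delta+Kt^2+o(1)}=n^{-\delta^2/(4K)+o(1)}$. So (3) holds with $c=1/(5K)$. Together with Lemma 4, this proves Theorem 1. ∎

## 5. Complement: the continuous tree

The proof of Theorem 1 is complete without this section. We show here that the same test function also gives the continuous result [2, Theorem 3], on which the earlier proofs rest.

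Let $(V_u)$ be independent uniform variables on $[0,1]$, indexed by the finite words $u$ in $\{1,2\}$. Put $\ell_\varnothing=1$ and $\ell_{u1}=\ell_{u2}=\ell_uV_u$. Give each word $u$ a segment of length $\ell_u(1-V_u)$, and attach the segments $u1$ and $u2$ to its top. The completion is the *continuous reduced tree* $\Delta$. Its boundary, the set of points at height $1$, is identified with $\{1,2\}^{\mathbb N}$. Write $[u]$ for the set of boundary points with prefix $u$, and $x_m$ for the prefix of $x$ of length $m$.

The subtree starting with segment $u$ is a copy $\Delta_u$ of $\Delta$, scaled by $\ell_u$. Let $\rho_u$ be the resistance of $\Delta_u$ from root to boundary. Then $\rho_u=1-V_u+V_u(\rho_{u1}\parallel\rho_{u2})$, so $\rho_u$ has law $\gamma$.

The harmonic measure $\mu$ is the exit law of Brownian motion on $\Delta$ from the root. As before, it is the unit current flow:
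$$\mu[u1]=\mu[u]\,\frac{\rho_{u2}}{\rho_{u1}+\rho_{u2}},\qquad \mu[u2]=\mu[u]\,\frac{\rho_{u1}}{\rho_{u1}+\rho_{u2}}.$$
Indeed, on the finite tree cut at height $1-\varepsilon$, Brownian motion observed at the vertices is the network random walk with resistances equal to lengths. The formula follows on letting $\varepsilon\to0$.

**Theorem 6** (Curien–Le Gall). *Almost surely, for $\mu$-almost every $x$, the closed balls $B(x,\varepsilon)$ of $\Delta$ satisfy*
$$\lim_{\varepsilon\downarrow0}\frac{\log\mu(B(x,\varepsilon))}{\log\varepsilon}=\beta.$$

*Proof.* Take $t,f,g,\lambda$ as in Lemma 5, and note that $\lambda>-1$. Put $\psi=J_tg$, a continuous and strictly positive function. By (8), the derivative of $v\mapsto v^{1+\lambda}g(1-v+vr)$ is $v^\lambda(f+\lambda g)(1-v+vr)$. So (11) gives
$$\int_0^1v^\lambda\,\psi(1-v+vr)\,dv\le g(r).\tag{14}$$

For a measurable functional $F\ge0$ of the tree, let
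$$F_m(\Delta)=\sum_{|u|=m}\mu[u]^{1+t}\,\ell_u^\lambda\,F(\Delta_u).$$
Write $r$ and $\rho$ for the resistances of $\Delta_1$ and $\Delta_2$, and put $p=\rho/(r+\rho)$ and $V=V_\varnothing$. By symmetry, independence and (14),
$$\begin{aligned}\mathbb E[\psi(\rho_\varnothing)F_1(\Delta)]&=\mathbb E\big[2p^{1+t}V^\lambda\psi(1-V+Vpr)\,F(\Delta_1)\big]\\&\le\mathbb E\big[2p^{1+t}g(pr)\,F(\Delta_1)\big]=\mathbb E[\psi(\rho_\varnothing)F(\Delta)].\end{aligned}$$
Since $F_{m+1}=(F_m)_1$, the same bound holds for every $F_m$. Choosing the integrable functional $F=1+V_\varnothing^\lambda$ gives
$$\sup_m\ \mathbb E\int\mu[x_m]^t\big(\ell_{x_m}^\lambda+\ell_{x_{m+1}}^\lambda\big)\,\mu(dx)<\infty.$$
By Markov's inequality and Borel–Cantelli, almost surely and for $\mu$-almost every $x$, the integrand is at most $m^2$ for all large $m$. In the same way, $\mathbb E\sum_{|u|=m}\ell_u^2=(2/3)^m$ implies that $\max_{|u|=m}\ell_u\le(0.9)^m$ for all large $m$.

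For small $\varepsilon$, choose $m$ with $\ell_{x_{m+1}}\le\varepsilon<\ell_{x_m}$. Then $m=O(\log(1/\varepsilon))$, and $B(x,2\varepsilon)$ meets the boundary exactly in $[x_m]$. Hence
$$\mu(B(x,2\varepsilon))^t\,\varepsilon^\lambda\le m^2=O\big(\log^2(1/\varepsilon)\big).$$
Taking logarithms and dividing by $\log\varepsilon<0$ gives
$$\liminf_{\varepsilon\downarrow0}\ t\left(\frac{\log\mu(B(x,2\varepsilon))}{\log\varepsilon}-\beta\right)\ge-Kt^2.$$
Apply this with $t=\pm1/j$ and let $j\to\infty$. ∎
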